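# Probability and Algebraic Effects: A Classification of Distributive Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which algebraic effects distribute over probability. A finitary monad $T$ has a distributive law $TD\to DT$ over the discrete probability monad if and only if it can be presented by equations in which neither side repeats a variable. The law is then unique. We also classify weak laws, show that multisets are the universal replacement for powersets, and establish the law for countable multisets over the Giry monad, which Ong, Ma, and Kozen left open.

## 1 Introduction

The standard tool for composing two computational effects is a distributive law between their monads [2]. For probability and nondeterminism, no such law exists in either direction [19, 20]. Ong, Ma, and Kozen [16] get around this by modeling nondeterminism with multisets, for which a law is available [5, 9]. This leads to a compositional semantics, a Kleene theorem, and a decision procedure [15]. It also raises two questions. Are multisets one workaround among many, or are they forced? More generally, which effects can be placed under a probability distribution in this way?

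This paper answers both questions. Let $D$ be the monad of discrete, that is, countably supported, probability distributions.

> **Main Theorem.** A finitary monad $T$ on sets has a distributive law $TD\to DT$ if and only if it can be presented by equations in which no variable occurs twice on the same side. The law is then unique and is given by independent sampling.

The "if" direction is known. The converse may look just as easy, since independent sampling visibly breaks an equation such as $x\mathbin{\&}x=x$. But that observation rules out only one candidate. A law might correlate the arguments of an operation, sample an argument a random number of times, or inspect a distribution without sampling it. Laws of the last kind do exist if only finitely supported distributions are allowed (Example 6.2). A proof of the converse has to extract a presentation from an unknown law.

We do this by an experiment. In a term, replace the variable $x$ by a coin that yields $x$ with probability $r$ and a fresh variable otherwise. The axioms of a law force the probability that the fresh variable is absent from the result to be multiplicative in $r$. It therefore has the form $r^\alpha$, and the exponent turns out to count the times that $x$ is sampled. Splitting variables until every exponent is $1$ produces the operations of the presentation.

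### 1.1 Related Work

Positive results have come from one construction, in which each operation samples its arguments independently. Manes and Mulry [12] use it to distribute theories with linear equations over commutative monads. Dahlqvist, Parlant, and Silva [3] allow variables to be dropped when the outer monad permits it, as $D$ does. Milius, Palm, and Schwencke [13] give the corresponding law for Joyal's analytic functors [10]. Converses in this line, from Gautam [7] to Parlant, Rot, Silva, and Westerbaan [17], determine which equations *this particular construction* preserves.

Negative results about *arbitrary* laws begin with Plotkin's counterexample [19]. The most general ones we know are those of Zwart and Marsden [20], who give syntactic conditions on a pair of theories that exclude a law, and prove uniqueness for certain pairs. Their results apply to finitely supported distributions with no continuity assumption, so they are not formally subsumed by ours. Karamlou and Shah [11] prove uniqueness of Kleisli laws for containers over the nonempty powerset monad and derive no-go theorems for comonads over distribution monads. To our knowledge, no necessary and sufficient condition for a monad to distribute over $D$ has been given before.

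Our theorem on functors is a probabilistic counterpart of the classical result, going back to Barr [1], that a functor extends monotonically to relations exactly when it preserves weak pullbacks. Weak distributive laws [6, 8] and indexed valuations [19] are other responses to the failure of distributivity, and both appear below.

### 1.2 Roadmap and Contributions

- In §2 we recall distributive laws, analytic functors, and the variables of a term.
- In §3 we show that any law assigns a degree to each term, and that every term is an instance of an essentially unique linear one.
- In §4 we classify the finitary functors that extend to Markov kernels, and the finitary monads that have a weak or an ordinary law.
- In §5 we show that every finitary monad has a universal replacement that distributes over $D$. For finite sets, it is the multiset monad.
- In §6 we treat finitely supported distributions and the Giry monad, and prove the law for countable multisets.
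- In §7 we list what remains open.

## 2 Basics

A *kernel* $K:X\rightsquigarrow Y$ is a function $X\to DY$. We write $K;L$ for composition in diagrammatic order, and identify a function $f$ with the kernel $x\mapsto\delta_{f(x)}$. The *outcomes* of a distribution are the elements of its support.

A functor $F$ on sets is *finitary* if every element of $FX$ lies in the image of $FA$ for some finite $A\subseteq X$. The finitary monads are the free-algebra monads of equational theories whose operations have finite arity. For $t\in FX$ and $f:X\to Y$, we write $t\cdot f$ for $Ff(t)$. The finite powerset and finite multiset monads are denoted $P$ and $M$.

### 2.1 Distributive Laws

A *Kleisli law* for $F$ is a natural transformation $FD\to DF$ that respects the unit and multiplication of $D$. Equivalently [14], it assigns a distribution $t\cdot K\in DFY$ to each $t\in FX$ and $K:X\rightsquigarrow Y$, subject to two conditions.

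- **(L1)** If $K$ is a function $f$, then $t\cdot K$ is the point mass on $t\cdot f$.
- **(L2)** Sampling $t\cdot(K;L)$ is the same as sampling $s$ from $t\cdot K$ and then sampling $s\cdot L$.

Write $\bar FK$ for the kernel $t\mapsto t\cdot K$. A *distributive law* for a monad $(T,\eta,\mu)$ is a Kleisli law that also satisfies the following.

- **(L3)** $\eta(x)\cdot K=D\eta(K(x))$ for $x\in X$.
- **(L4)** $\mu(w)\cdot K=D\mu(w\cdot\bar TK)$ for $w\in TTX$.

These are Beck's axioms. Distributive laws correspond to liftings of the monad $D$ to the category of $T$-algebras [2]. A *weak* distributive law [6] is a Kleisli law that satisfies (L4).

### 2.2 Terms and Variables

Fix a countably infinite set $V=\{x_1,x_2,\dots\}$ of variables and a finitary functor $F$. We call the elements of $FV$ *terms*. If $Y\ne\varnothing$, every element of $FY$ has the form $t\cdot f$ for a term $t$ and some $f:V\to Y$.

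A set $A\subseteq V$ *determines* $t$ if $t\cdot f=t\cdot g$ whenever $f,g:V\to Y$ agree on $A$. Some finite set determines $t$, because $F$ is finitary. If $A$ and $B$ determine $t$, so does $A\cap B$: compare $f$ and $g$ with a function equal to $f$ on $A$ and to $g$ on $B$. Hence there is a least determining set $\operatorname{var}t$, and it is finite.

**Lemma 2.1.** *Suppose $F$ has a Kleisli law, and let $t$ be a term.*

1. *If $K,K':V\rightsquigarrow Y$ agree on $\operatorname{var}t$, then $t\cdot K=t\cdot K'$.*
2. *If $K:V\rightsquigarrow V$, every outcome $s$ of $t\cdot K$ has $\operatorname{var}s\subseteq\bigcup_{x\in\operatorname{var}t}\operatorname{supp}K(x)$.*
3. *If $f:V\to V$, then $\operatorname{var}(t\cdot f)\subseteq f(\operatorname{var}t)$, with equality if $f$ is injective on $\operatorname{var}t$.*

*Proof.* (1) If $\operatorname{var}t\neq\varnothing$, let $r$ be a retraction of $V$ onto it. Then $t=t\cdot r$, so $t\cdot K=t\cdot(r;K)=t\cdot(r;K')=t\cdot K'$. If $\operatorname{var}t=\varnothing$, then $t=t\cdot r$ for every constant map $r$, so two kernels that agree at any one variable give the same result. Compare $K$ and $K'$ with a kernel equal to $K$ at $x_1$ and to $K'$ at $x_2$.

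(2) If $\operatorname{var}t=\varnothing$, then $t\cdot K=\delta_t$ by (1). Otherwise let $r$ be a retraction onto the stated union $B$. By (1), $t\cdot K=t\cdot(K;r)$. So every outcome has the form $s'\cdot r$ and is determined by $B$.

(3) The inclusion is a case of (2). If $f$ is injective on $\operatorname{var}t$, then $t=(t\cdot f)\cdot g$ for some $g$, so $|\operatorname{var}t|\le|\operatorname{var}(t\cdot f)|$. ∎

In view of (1), we often specify a function or kernel only on the variables that matter.

### 2.3 Analytic Functors and Affine Equations

We call $F$ *analytic* if there are sets $A_k$ with actions of the symmetric groups $S_k$, and bijections

$$FY\;\cong\;\coprod_{k\ge0}(A_k\times Y^k)/S_k$$

natural in nonempty $Y$. This is Joyal's notion [10], except that $F\varnothing$ is left unconstrained. The *sampling law* of an analytic functor takes $[a;y_1,\dots,y_k]\cdot K$ to be the distribution of $[a;z_1,\dots,z_k]$, where the $z_i$ are drawn independently from the $K(y_i)$.

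This is well defined and satisfies (L1) and (L2) on nonempty sets. A kernel with empty domain is a function, so there (L1) dictates the value. Condition (L2) still holds: the image in $FY$ of an element of $F\varnothing$ has the same value under all functions $Y\to Z$, so it lies in the summand $k=0$.

We reserve the word *expression* for syntax. An expression is *repetition-free* if no variable occurs in it twice. An equation is *affine* if both sides are repetition-free. Associativity, commutativity, and $x\cdot0=0$ are affine, while $x\mathbin{\&}x=x$ and $xx^{-1}=1$ are not. A monad is *affinely presentable* if it has a presentation, in some finitary signature, by affine equations.

## 3 Degrees

Throughout this section, $F$ is a finitary functor with an arbitrary Kleisli law. Fix an injection $V\times\{0,1,2\}\to V$, written $(x,i)\mapsto\langle x,i\rangle$, and let $V_0=\{\langle x,0\rangle\mid x\in V\}$.

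### 3.1 Splittings

A kernel $K:V\rightsquigarrow V$ *splits* $t$ if the sets $\operatorname{supp}K(x)$, for $x\in\operatorname{var}t$, are pairwise disjoint. We call $\operatorname{supp}K(x)$ the *block* of $x$.

**Lemma 3.1.** *Let $K$ split $t$, let $c:V\to V$ send the block of each $x$ to $x$, and let $s$ be an outcome of $t\cdot K$. Then $s\cdot c=t$, and $\operatorname{var}s$ lies in the union of the blocks and meets every block. If it meets the block of each $x$ in a single variable $h(x)$, then $s=t\cdot h$.*

*Proof.* The kernel $K;c$ is the identity on $\operatorname{var}t$. So $t\cdot(K;c)=\delta_t$, and $s\cdot c=t$. By Lemma 2.1, $\operatorname{var}s$ lies in the union of the blocks and $\operatorname{var}t\subseteq c(\operatorname{var}s)$. Under the last hypothesis, $c;h$ is the identity on $\operatorname{var}s$, so $s=s\cdot c\cdot h=t\cdot h$. ∎

For $p\in[0,1]^{\operatorname{var}t}$, define

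$$C_p(x)=p_x\,\delta_{\langle x,0\rangle}+(1-p_x)\,\delta_{\langle x,1\rangle},\qquad Q_t(p)=\Pr_{s\sim t\cdot C_p}[\operatorname{var}s\subseteq V_0].$$

The function $Q_t$ controls all splittings of $t$.

**Lemma 3.2.** *If $K$ splits $t$ and $B\subseteq V$, then*

$$\Pr_{s\sim t\cdot K}[\operatorname{var}s\subseteq B]=Q_t(p),\qquad\text{where }p_x=K(x)(B).$$

*Proof.* Let $W$ be the union of the blocks of $C_p$. Define $U$ on $W$ as follows: $U(\langle x,0\rangle)$ is $K(x)$ conditioned on $B$, and $U(\langle x,1\rangle)$ is $K(x)$ conditioned on $V\setminus B$. By the choice of $W$, these conditions have positive probability. The supports of the $U(w)$ are pairwise disjoint, and $C_p;U$ agrees with $K$ on $\operatorname{var}t$.

We can therefore sample $s$ by drawing $s_0$ from $t\cdot C_p$ and then $s$ from $s_0\cdot U$. Since $\operatorname{var}s_0\subseteq W$, the kernel $U$ splits $s_0$. By Lemma 3.1, $\operatorname{var}s\subseteq B$ if and only if $\operatorname{var}s_0\subseteq V_0$. ∎

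**Lemma 3.3.** *$Q_t(pp')=Q_t(p)\,Q_t(p')$, where $pp'$ is the pointwise product.*

*Proof.* Let $L$ fix each $\langle x,1\rangle$ and send $\langle x,0\rangle$ to $p'_x\delta_{\langle x,0\rangle}+(1-p'_x)\delta_{\langle x,2\rangle}$. Draw $s_0$ from $t\cdot C_p$ and $s$ from $s_0\cdot L$. The kernel $C_p;L$ splits $t$, so by Lemma 3.2 the event $\operatorname{var}s\subseteq V_0$ has probability $Q_t(pp')$.

We compute this probability a second way. The kernel $L$ splits $s_0$. If some $\langle x,1\rangle$ lies in $\operatorname{var}s_0$, then by Lemma 3.1 it lies in $\operatorname{var}s$, and the event fails. The alternative, $\operatorname{var}s_0\subseteq V_0$, has probability $Q_t(p)$. In that case $s_0=t\cdot h$ with $h(x)=\langle x,0\rangle$, so $s$ is drawn from $t\cdot(h;L)$. By Lemma 3.2, the event then has conditional probability $Q_t(p')$. ∎

### 3.2 The Degree of a Term

**Lemma 3.4.** *There are real numbers $\alpha_x\ge0$ such that $Q_t(p)=\prod_{x\in\operatorname{var}t}p_x^{\alpha_x}$ for all $p\in(0,1]^{\operatorname{var}t}$.*

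*Proof.* Let $q_x(r)$ be the value of $Q_t$ at the point with coordinate $r$ at $x$ and $1$ elsewhere. Then $q_x(1)=1$. By Lemma 3.3, $Q_t(p)=\prod_xq_x(p_x)$ and $q_x(rr')=q_x(r)q_x(r')$. Since $q_x\le1$, it is nondecreasing.

Suppose $q_x(r)=0$ for some $r\in(0,1)$. Every $r'\in(0,1)$ has a power below $r$, so $q_x$ vanishes on all of $(0,1)$. Take a splitting $K$ of $t$ in which the block of $x$ is infinite. For each $z$ in this block, Lemma 3.2 with $B=V\setminus\{z\}$ gives

$$\Pr_{s\sim t\cdot K}[z\notin\operatorname{var}s]=q_x\bigl(1-K(x)(z)\bigr)=0.$$

Thus every outcome has infinitely many variables, which is impossible.

So $q_x>0$ on $(0,1]$. The function $u\mapsto-\log q_x(e^{-u})$ is additive and nonnegative on $[0,\infty)$, hence equal to $\alpha_xu$ for some $\alpha_x\geq0$. ∎

The *degree* of $t$ is $\deg t=\sum_{x\in\operatorname{var}t}\alpha_x$.

**Lemma 3.5.**

1. *If $K$ splits $t$, every outcome $s$ of $t\cdot K$ has $\deg s=\deg t$.*
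2. *Each $\alpha_x$ is at least $1$. Hence $|\operatorname{var}t|\le\deg t$.*
3. *If some $\alpha_x>1$, then $t=s\cdot c$ for some $s$ and $c$ with $\deg s=\deg t$ and $|\operatorname{var}s|>|\operatorname{var}t|$.*

*Proof.* (1) For $r\in(0,1)$, let $L$ send every variable $y$ to $r\delta_{\langle y,0\rangle}+(1-r)\delta_{\langle y,1\rangle}$. Then $L$ splits every term and $K;L$ splits $t$. Computing in two ways the probability that an outcome of $t\cdot(K;L)$ has all its variables in $V_0$, we get

$$r^{\deg t}=\mathbb E_{s\sim t\cdot K}\bigl[r^{\deg s}\bigr].$$

Applied to $r$ and $r^2$, this shows that $r^{\deg s}$ has mean $r^{\deg t}$ and variance zero.

(2, 3) Consider $t\cdot C_p$, where $p_x=\frac12$ and all other coordinates are $1$. By Lemma 3.2, the events $\langle x,0\rangle\notin\operatorname{var}s$ and $\langle x,1\rangle\notin\operatorname{var}s$ each have probability $2^{-\alpha_x}$. By Lemma 3.1 they are disjoint, so $\alpha_x\ge1$.

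If $\alpha_x>1$, some outcome $s$ lies in neither event. It has two variables in the block of $x$ and one in every other block. Now apply Lemma 3.1 and part (1). ∎

### 3.3 Linear Terms

Call $t$ *linear* if $\deg t=|\operatorname{var}t|$, that is, if every $\alpha_x$ equals $1$. An injective renaming is a splitting, so it preserves linearity.

For a kernel $K:V\rightsquigarrow Y$, we write $h\sim K$ when $h$ is a random function whose values $h(x)$ are drawn independently from the $K(x)$.

**Lemma 3.6.** *A term $t$ is linear if and only if, for every kernel $K:V\rightsquigarrow Y$,*

$$t\cdot K\ \text{ is the distribution of }\ t\cdot h,\ \text{ where }h\sim K.\tag{$*$}$$

*Proof.* Let $t$ be linear, and suppose first that $K$ splits $t$. Let $h$ choose one variable from each block. By Lemmas 3.2 and 3.4, the event $\operatorname{var}s\subseteq h(\operatorname{var}t)$ has probability $\prod_{x\in\operatorname{var}t}K(x)(h(x))$. On this event, $s=t\cdot h$ by Lemma 3.1. The events for different $h$ are disjoint, and their probabilities sum to $1$. This proves $(*)$ for splittings.

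An arbitrary $K$ agrees on $\operatorname{var}t$ with $K';c$, where $K'$ splits $t$ and $c$ is a function: take disjoint copies in $V$ of the countable sets $\operatorname{supp}K(x)$. So $(*)$ for $K$ follows from $(*)$ for $K'$.

Conversely, $(*)$ for $C_p$ and Lemma 2.1(3) give $Q_t(p)=\prod_xp_x$. ∎

**Lemma 3.7.**

1. *Every term has the form $s\cdot f$ with $s$ linear.*
2. *Let $s,s'$ be linear and $f,f':V\to Y$, with $s\cdot f=s'\cdot f'$. Then there is a bijection $\pi:\operatorname{var}s\to\operatorname{var}s'$ such that $s\cdot\pi=s'$ and $f'\circ\pi=f$ on $\operatorname{var}s$.*
3. *A term $t$ is linear if and only if $t=s\cdot f$ always implies $|\operatorname{var}s|\le|\operatorname{var}t|$. In particular, linearity does not depend on the law.*

*Proof.* (1) Apply Lemma 3.5(3) repeatedly. The degree stays fixed and the number of variables grows, so by Lemma 3.5(2) the process stops.

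(2) By symmetry, assume $k=|\operatorname{var}s|\ge|\operatorname{var}s'|$. For the finitely many $y\in f(\operatorname{var}s)\cup f'(\operatorname{var}s')$, choose pairwise disjoint sets $B_y\subseteq V$ of size $k+1$. Let $U(y)$ be uniform on $B_y$. Then $s\cdot(f;U)=s'\cdot(f';U)$.

Choose $h$ injective on $\operatorname{var}s$ with $h(x)\in B_{f(x)}$. By Lemma 3.6, $s\cdot h$ is an outcome of the left side. Hence $s\cdot h=s'\cdot h'$ for some $h'$ with $h'(x)\in B_{f'(x)}$ for $x\in\operatorname{var}s'$. By Lemma 2.1(3),

$$h(\operatorname{var}s)=\operatorname{var}(s\cdot h)\subseteq h'(\operatorname{var}s').$$

The left side has $k$ elements. So $h'$ is injective on $\operatorname{var}s'$ and has the same image as $h$. Put $\pi=(h')^{-1}\circ h$. Then $s\cdot\pi=s'$. Also $h(x)=h'(\pi(x))$ lies in both $B_{f(x)}$ and $B_{f'(\pi(x))}$, so $f(x)=f'(\pi(x))$.

(3) Let $t=s\cdot f$ be linear, and write $s=s'\cdot g$ with $s'$ linear. By (2), $|\operatorname{var}t|=|\operatorname{var}s'|\ge|\operatorname{var}s|$. The converse is Lemma 3.5(3). ∎

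## 4 A Classification Theorem

### 4.1 Functors

**Theorem 4.1.** *A finitary functor has a Kleisli law over $D$ if and only if it is analytic. The law is then unique, and it is the sampling law.*

*Proof.* Existence for analytic functors was noted in §2.3. Conversely, suppose $F$ has a Kleisli law. Let $A_k$ be the set of linear terms $a$ with $\operatorname{var}a=\{x_1,\dots,x_k\}$, with $S_k$ acting by renaming. For nonempty $Y$, the map

$$[a;y_1,\dots,y_k]\;\mapsto\;a\cdot(x_i\mapsto y_i)$$

into $FY$ is well defined and natural. It is surjective by Lemma 3.7(1) and injective by Lemma 3.7(2). So $F$ is analytic.

For linear $a$, the distribution $(a\cdot f)\cdot K=a\cdot(f;K)$ is given by $(*)$, so the law is the sampling law. By Lemma 3.7(3), any two laws have the same linear terms, so they coincide. ∎

### 4.2 Monads

Let $T$ be a finitary monad. For terms $s,t_1,\dots,t_n$ with $\operatorname{var}s\subseteq\{x_1,\dots,x_n\}$, let $s(t_1,\dots,t_n)$ be the result of substituting $t_i$ for $x_i$. The substitution is *disjoint* if the sets $\operatorname{var}t_i$ are pairwise disjoint.

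**Theorem 4.2.** *Let $T$ be a finitary monad whose functor is analytic. Its sampling law satisfies (L3) if and only if the terms $\eta(x)$ are linear. It satisfies (L4) if and only if linear terms are closed under disjoint substitution.*

*Consequently, a finitary monad has a weak distributive law over $D$ if and only if it is analytic and its linear terms are closed under disjoint substitution. The weak law is unique.*

*Proof.* Condition (L3) is exactly $(*)$ for $\eta(x)$.

For (L4), let $s,t_1,\dots,t_n$ be linear, with the $\operatorname{var}t_i$ pairwise disjoint. Put $w=s\cdot(x_i\mapsto t_i)\in TTV$ and $u=\mu(w)=s(t_1,\dots,t_n)$. By $(*)$ for $s$, sampling $w\cdot\bar TK$ amounts to drawing from each $t_i\cdot K$ independently. By $(*)$ for the $t_i$ and disjointness, these draws are jointly distributed as $(t_i\cdot h)_i$ for a single $h\sim K$. So $D\mu(w\cdot\bar TK)$ is the distribution of

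$$s(t_1\cdot h,\dots,t_n\cdot h)=u\cdot h.$$

Thus (L4) holds at $w$ for all $K$ if and only if $u$ is linear.

For $X\neq\varnothing$, every element of $TTX$ is $TTf(w)$ for such a $w$ and some $f:V\to X$. To see this, apply Lemma 3.7(1) at both levels and rename the inner terms apart. Condition (L4) at $TTf(w)$ for $K$ is (L4) at $w$ for $f;K$. For $X=\varnothing$, every kernel is a function, and (L4) is the naturality of $\mu$. The last assertion now follows from Theorem 4.1. ∎

**Theorem 4.3 (Main Theorem).** *A finitary monad $T$ has a distributive law $TD\to DT$ if and only if it is affinely presentable. The law is then unique.*

*Proof.* Uniqueness follows from Theorem 4.1.

Sufficiency is the known construction [3, 12]. Fix an affine presentation and an algebra $A$. Make $DA$ an algebra by letting each operation sample its arguments independently. By induction, the value in $DA$ of a repetition-free expression at the assignment $K$ is the distribution of its value in $A$ at $h\sim K$. So $DA$ satisfies every affine equation that $A$ does. The unit and multiplication of $D$ are homomorphisms, as is $Df$ for every homomorphism $f$. Hence $D$ lifts to $T$-algebras, which gives a distributive law. For later use, note that under this law the value of every repetition-free expression satisfies $(*)$.

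For necessity, suppose $T$ has a distributive law. For each $n\ge0$, take an $n$-ary symbol for every element of $T\{x_1,\dots,x_n\}$ whose image in $TV$ is linear. This includes a constant for every element of $T\varnothing$, since a term without variables is linear. Let $E$ be the set of all affine equations in this signature that hold in $T$. We show that $E$ presents $T$.

By Lemma 3.7(1), every element of $TY$ is the value of an expression over $Y$. It remains to derive $e=e'$ from $E$ whenever $e$ and $e'$ have the same value. If $Y=\varnothing$, this equation already belongs to $E$.

Otherwise, obtain $e$ and $e'$ from repetition-free expressions $e_0$ and $e_0'$ by substitutions $f,f':V\to Y$. By Theorem 4.2 and induction on expressions, the values $s$ and $s'$ of $e_0$ and $e_0'$ are linear. They satisfy $s\cdot f=s'\cdot f'$. By Lemma 3.7(2), we can rename the variables of $e_0$ injectively so that

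- $s=s'$,
- $f=f'$ on $\operatorname{var}s$, and
- $e_0$ and $e_0'$ share no variable outside $\operatorname{var}s$.

Then $e_0=e_0'$ belongs to $E$, and $e=e'$ is a substitution instance of it. ∎

### 4.3 Examples

Table 1 lists some consequences.

| Monad | Kleisli law | Weak law | Distributive law |
|---|---|---|---|
| multisets, lists, trees, exceptions, writer | yes | yes | yes |
| reader or state, over a finite set of size $\geq2$ | yes | yes | no |
| finite sets, finite distributions, groups, abelian groups | no | no | no |

*Table 1. Laws over $D$. Every law that exists is unique.*

The usual presentations of the monads in the first row are affine.

In the second row, a term holds one variable for each state, and it is linear when these variables are distinct. Disjoint substitution preserves this property, but $\eta(x)$ does not have it.

For the third row, observe that in an analytic functor, $|\operatorname{var}s|$ is bounded over all $s$ with $s\cdot f=t$ for a fixed $t$. But identifying all variables collapses $\{x_1,\dots,x_n\}$ to $\{x\}$, collapses $\frac1n\sum_i\delta_{x_i}$ to $\delta_x$, and collapses $x_1x_2^{-1}\cdots x_{2n-1}x_{2n}^{-1}$ to $1$.

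The linearity of variables also gives a general obstruction.

**Corollary 4.4.** *If a finitary theory has a term $t$ with $t(x,\dots,x)=x$ that depends on at least two variables, then its monad has no distributive law over $D$.*

*Proof.* Under a law, $\eta(x)$ is linear, so Lemma 3.7(3) gives $|\operatorname{var}t|\le1$. ∎

We can also say exactly which weights can replace the multiplicities of [16].

**Corollary 4.5.** *Let $R$ be a semiring with $0\ne1$. The monad of finite $R$-linear combinations distributes over $D$ if and only if $(R,+)$ is the free commutative monoid on a subset $\Gamma$ with $1\in\Gamma$ and $\Gamma\Gamma\subseteq\Gamma\cup\{0\}$.*

*Proof.* Given such a $\Gamma$, the monad is presented by the commutative monoid axioms together with $1x=x$, $g(x+y)=gx+gy$, $g0=0$, and $g(g'x)=(gg')x$ for $g,g'\in\Gamma$. The last right side is read as $0$ when $gg'=0$. All these equations are affine.

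Conversely, suppose a law exists. The terms $0$ and $x$ are linear. If $x+y=s\cdot f$, divide $s$ into the parts that $f$ sends to $x$, to $y$, and elsewhere. By Lemma 3.7(3), these parts have at most $1$, $1$, and $0$ variables. So $x+y$ is linear.

Let $\Gamma=\{g\neq0\mid gx\text{ is linear}\}$. By Theorem 4.2, every sum $\sum g_iy_i$ with $g_i\in\Gamma$ and distinct variables $y_i$ is linear. Every linear term has this form, as one sees by substituting $0$ for all its variables but one. By Lemma 3.7(1, 2), each element of $R$ is a sum of elements of $\Gamma$, uniquely up to order. Finally, $1x$ and $g(g'x)$ are linear, which gives the two remaining conditions. ∎

Thus $\mathbb N$ qualifies, as does the semiring of finite multisets of strings. No nontrivial ring or additively idempotent semiring does, and neither does $\mathbb R_{\geq0}$.

## 5 Multisets as a Universal Solution

Let $S$ be any finitary monad. Let $S^a$ be the monad presented by an $n$-ary symbol for each element of $S\{x_1,\dots,x_n\}$, for all $n\geq0$, and by all affine equations that hold in $S$. Then $S^a$ distributes over $D$, and there is a canonical monad morphism $\epsilon:S^a\to S$. Discarding the equations that sampling breaks is an idea from [3, 19]. The classification shows that no other law can do better.

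**Lemma 5.1.** *In an affine presentation, the linear terms are exactly the values of repetition-free expressions.*

*Proof.* Such values satisfy $(*)$, as noted in the proof of Theorem 4.3. Conversely, any term $s$ is $s_0\cdot f$, where $s_0$ is the value of a repetition-free expression. If $s$ is linear, then by Lemma 3.7(2) it is an injective renaming of $s_0$. ∎

A natural transformation $\sigma$ between functors with Kleisli laws *commutes with the laws* if $\sigma(t)\cdot K=D\sigma(t\cdot K)$ for all $t$ and $K$.

**Lemma 5.2.** *A natural transformation between finitary functors with Kleisli laws commutes with the laws if and only if it preserves linear terms.*

*Proof.* For linear $t$, the distribution $D\sigma(t\cdot K)$ is that of $\sigma(t)\cdot h$ with $h\sim K$. So the equation holds at $t$ for all $K$ exactly when $\sigma(t)$ satisfies $(*)$. The equation at $t\cdot f$ for $K$ is the equation at $t$ for $f;K$. On the empty set it is naturality. ∎

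**Theorem 5.3.** *Let $T$ be a finitary monad that distributes over $D$. Every monad morphism $\sigma:T\to S$ factors as $\epsilon\circ\hat\sigma$ for a unique monad morphism $\hat\sigma:T\to S^a$ that commutes with the laws.*

*Proof.* Use the presentation of $T$ from Theorem 4.3, and send the symbol for $t$ to the symbol for $\sigma(t)$. Each defining equation of $T$ becomes an affine equation that holds in $S$, and therefore in $S^a$. This defines $\hat\sigma$ with $\epsilon\circ\hat\sigma=\sigma$. It commutes with the laws by Lemmas 5.1 and 5.2.

By the definition of $S^a$, the map $\epsilon$ is injective on the values of repetition-free expressions. These are the linear terms of $S^aV$ and, over the empty set, all of $S^a\varnothing$. So by Lemma 5.2, $\hat\sigma$ is determined on linear terms and on $T\varnothing$. By Lemma 3.7(1) and naturality, it is determined everywhere. ∎

**Corollary 5.4.** *Every monad morphism into $P$ from a finitary monad that distributes over $D$ factors through the support map $M\to P$, by a unique monad morphism that commutes with the laws.*

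*Proof.* Every operation of $P$ is equal, by an affine equation, to a union of distinct variables. An affine equation between such unions holds in $P$ exactly when both sides contain the same variables. These equations present commutative monoids. So $P^a=M$. ∎

In this sense, both the multisets and the independently acting agents of [16] are forced.

## 6 Other Probability Monads

The necessary conditions of §4 carry over to subdistributions. If $K$ is stochastic, then $K$ followed by a constant map is a function, so $t\cdot K$ has mass $1$. A law over subdistributions therefore restricts to a law over $D$. Finite supports and measurable spaces need more discussion.

### 6.1 Finite Supports

Let $D_{\rm fin}$ be the monad of finitely supported distributions. A Kleisli law over $D_{\rm fin}$ is *continuous* if, for all terms $s,t$ and finite $B\subseteq V$, the probability of $s$ under $t\cdot K$ depends continuously on $K:\operatorname{var}t\rightsquigarrow B$.

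**Theorem 6.1.** *For a finitary functor $F$ with a Kleisli law over $D_{\rm fin}$, the following are equivalent:*

1. *the law is continuous;*
2. *$F$ is analytic;*
3. *$F$ is analytic and the law is the sampling law.*

*In particular, a finitary monad has a continuous distributive law over $D_{\rm fin}$ if and only if it is affinely presentable, and it then has no other law.*

*Proof.* Sampling laws are polynomial in $K$, so (3) implies (1) and (2). In §3 and §4, an infinitely supported kernel was constructed only once, in Lemma 3.4, to show that $q_x$ does not vanish on $(0,1)$. It suffices to obtain this fact from (1) and from (2).

By Lemma 3.1, $q_x(r)$ is the probability of the single outcome $t\cdot h$, where $h(y)=\langle y,0\rangle$. Under (1), it tends to $1$ as $r\to1$.

If $q_x$ vanishes on $(0,1)$, then splitting $x$ into $N\geq2$ variables yields a term $s$ with at least $N$ variables and $s\cdot c=t$. Under (2), this is impossible for large $N$. ∎

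Continuity cannot be omitted from Theorem 6.1.

**Example 6.2.** Let $TX=X+P^+X$, where $P^+$ takes nonempty finite subsets. This is the semifree monad on $P^+$ in the sense of Petrişan and Sarkis [18]. Its unit is the left injection. Its multiplication is the identity on the summand $TX$, and sends a set of elements of $TX$ to their union, reading $x$ as $\{x\}$. Define

$$x\cdot K=K(x),\qquad A\cdot K=\text{the point mass on }\textstyle\bigcup_{x\in A}\operatorname{supp}K(x).$$

Conditions (L1)–(L3) are immediate, as is (L4) on the summand $TX$. On a set $w$ of elements of $TX$, both sides of (L4) are the point mass on $\bigcup_{x\in\mu(w)}\operatorname{supp}K(x)$. So this is a distributive law over $D_{\rm fin}$, although $T$ is not analytic.

With countable subsets in place of finite ones, the same formulas give a law over $D$ that does not sample. So the assumption that $F$ is finitary cannot be omitted from Theorem 4.1.

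### 6.2 The Giry Monad

Let $G$ be the Giry monad on measurable spaces. A *measurable algebra* for a finitary theory is an algebra with a $\sigma$-algebra that makes its operations measurable. The free measurable algebra on $X$ is $TX$, with the coarsest $\sigma$-algebra that makes measurable the homomorphic extension of every measurable map from $X$ to a measurable algebra. The forgetful functor creates split coequalizers, so measurable algebras are the algebras of the resulting monad $T^m$.

**Theorem 6.3.** *For a theory with countably many operations, all of finite arity, there is a distributive law $T^mG\to GT^m$ if and only if $T$ is affinely presentable.*

*Proof.* The formation of finite product measures is measurable. So the lifting in the proof of Theorem 4.3 applies to measurable algebras, by Fubini's theorem.

Conversely, let $X$ be countable and discrete. Then $TX$ is countable, and the discrete $\sigma$-algebra makes it a measurable algebra, so $T^mX$ is discrete. Moreover, $GX=DX$ as a set, and every kernel out of $X$ is measurable. A law over $G$ thus supplies (L1)–(L4) for countable sets. These are the only sets needed in §3 and in the necessity proof of Theorem 4.3, because a finitary monad is determined by its values on finite sets. ∎

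### 6.3 Countable Multisets

For a measurable space $X$, let $M_\omega X$ be the set of multisets $m:X\to\mathbb N\cup\{\infty\}$ with countable support. As in [16], its $\sigma$-algebra is generated by the counting maps $m\mapsto\sum_{x\in B}m(x)$ for measurable $B$. Ong, Ma, and Kozen [16, §2.1] leave open whether the distributive law extends to countable multisets. We show that it does, using the generating functionals of point process theory [4].

For measurable $g:X\to[0,1]$, put

$$\Pi_g(m)=\prod_xg(x)^{m(x)},\qquad \hat g(\nu)=\int g\,d\nu,$$

with $0^0=1$. The function $\hat g$ is measurable on $GX$. The function $\Pi_g$ is measurable on $M_\omega X$, as one sees by approximating $-\log g$ from below by simple functions.

The functions $\Pi_g$ include the constant $1$ and are closed under products. They generate the $\sigma$-algebra, since $g=1-\frac12 1_B$ recovers the count in $B$. The functional monotone class theorem gives two facts.

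- **(a)** A probability measure on $M_\omega X$ is determined by the integrals of the $\Pi_g$.
- **(b)** A map into $GM_\omega X$ is measurable if its integral against each $\Pi_g$ is measurable.

Write $\eta$ for the singleton map and $\Sigma$ for multiset union. We have

$$\Pi_g\circ M_\omega f=\Pi_{g\circ f},\qquad\Pi_g\circ\eta=g,\qquad\Pi_g\circ\Sigma=\Pi_{\Pi_g}.\tag{1}$$

So these maps are measurable, and $M_\omega$ is a monad on measurable spaces.

**Theorem 6.4.** *Independent sampling is a distributive law $\lambda:M_\omega G\to GM_\omega$.*

*Proof.* List $m\in M_\omega GX$, with multiplicities, as a countable family $(\nu_i)_{i\in I}$. The product measure $\bigotimes_i\nu_i$ exists for arbitrary probability spaces. Let $\lambda(m)$ be its image under the measurable map $X^I\to M_\omega X$ that forgets the indices. By independence and dominated convergence,

$$\int\Pi_g\,d\lambda(m)=\prod_i\hat g(\nu_i)=\Pi_{\hat g}(m).\tag{2}$$

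By (a), $\lambda(m)$ does not depend on the listing. By (b), $\lambda$ is measurable.

Let $\delta$ and $\flat$ be the unit and multiplication of $G$. By (a), we can verify each axiom by integrating $\Pi_g$ against both sides, using (1) and (2).

- *Naturality.* Both $GM_\omega f\circ\lambda$ and $\lambda\circ M_\omega Gf$ give $\Pi_{\widehat{g\circ f}}$, since $\hat g\circ Gf=\widehat{g\circ f}$.
- *Unit of $M_\omega$.* Both $\lambda\circ\eta$ and $G\eta$ give $\hat g$.
- *Unit of $G$.* Both $\lambda\circ M_\omega\delta$ and $\delta$ give $\Pi_g$, since $\hat g\circ\delta=g$.
- *Multiplication of $M_\omega$.* The map $\lambda\circ\Sigma$ gives $\Pi_{\hat g}\circ\Sigma=\Pi_{\Pi_{\hat g}}$. The map $G\Sigma\circ\lambda\circ M_\omega\lambda$ gives $\Pi_k$ with $k=\widehat{\Pi_g}\circ\lambda$, and $k=\Pi_{\hat g}$ by (2).
- *Multiplication of $G$.* The map $\lambda\circ M_\omega\flat$ gives $\Pi_{\hat g\circ\flat}$. The map $\flat\circ G\lambda\circ\lambda$ gives $m\mapsto\int\Pi_{\hat g}\,d\lambda(m)=\Pi_{\hat{\hat g}}(m)$. These agree because $\hat g\circ\flat=\hat{\hat g}$. ∎

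## 7 Conclusion

An algebraic effect distributes over discrete probability exactly when it has a presentation that never duplicates a variable, and independent sampling is then the only law. Every other finitary effect has a universal replacement of this kind. For nondeterminism, that replacement is the multiset monad.

Several questions remain. We have classified laws with probability on the outside, the direction used in [16], and our results say nothing about laws $DT\to TD$. Nor do they cover monad structures on $DT$ that do not arise from a distributive law. Example 6.2 shows that discontinuous laws over $D_{\rm fin}$ and laws for infinitary theories include further possibilities, which we have not classified.

Finally, Theorem 6.4 makes $GM_\omega$ a monad in which infinite multiplicities are allowed. It is a natural setting for a version of the automata and expressions of [16] without the productivity assumption.
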